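\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[part]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\tdef}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\horiz}{\mathrm{horiz}}
\newcommand{\rise}{\mathrm{rise}}
\newcommand{\cont}{\mathrm{cont}}
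\newcommand{\steep}{\mathrm{steep}}
\newcommand{\bounce}{\mathrm{bounce}}
\newcommand{\lend}{\mathrm{left}}
\newcommand{\rend}{\mathrm{right}}

\makeatletter
\def\part{\@startsection{part}{1}%
\z@{.7\linespacing\@plus\linespacing}{.8\linespacing}%
{\LARGE\sffamily\centering}}
\@addtoreset{section}{part}
\makeatother

\title{The Steep-Bounce Zeta Map as a Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Steep-Bounce Theorem of Ceballos, Fang and M\"uhle extends the zeta map to a bijection between two special families of nested pairs of Dyck paths. We show that, up to reversal of paths, this bijection is the restriction of an involution on all nested triples of lattice paths. The involution reflects a planar diagram, and exchanges the rises of the top path with the contacts of the middle path. As a consequence, we obtain a Steep-Bounce Theorem for $m$-Dyck paths for every $m$. We also determine all boundaries above which rises and contacts can be exchanged. For rational $(a,b)$-Dyck paths with $b\geq a$, this is possible if and only if $b\equiv 0,\pm1\pmod a$.
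\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The zeta map $\zeta$ is a bijection on Dyck paths that links two combinatorial descriptions of the $q,t$-Catalan polynomials. Ceballos, Fang and M\"uhle~\cite{CFM} used left-aligned colorable trees (LAC trees) to extend it to a bijection $\Gamma$ between two families of nested pairs of Dyck paths. Their Steep-Bounce Theorem, conjectured in~\cite{BCP}, states that $\Gamma$ maps the pairs whose top path is steep and ends with exactly $r$ east-steps onto the pairs whose bottom path is a bounce path with $r$ peaks. They asked for Fu{\ss}-Catalan and rational Catalan versions of their map. To our knowledge, neither has been given.

\medskip

In this article, we drop the assumptions ``steep'' and ``bounce'', and we replace the diagonal by an arbitrary path $\nu=E^{k_0}NE^{k_1}\cdots NE^{k_n}$. Two statistics of a path $\mu$ weakly above $\nu$ are involved. The \emph{rise type} $\rise(\mu)$ records the length of its initial run of north-steps, and the multiset of lengths of its other such runs. The \emph{contact type} $\cont_\nu(\mu)$ records how many north-steps start on $\nu$, and how the others are grouped by their horizontal distance to $\nu$. Precise definitions are given in Part~\ref{part:scaffolds}.

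\begin{restatable}{maintheorem}{involution}\label{thm:involution}
There is an explicit involution $\Phi\colon(\nu,\mu_1,\mu_2)\mapsto(\nu',\mu_1',\mu_2')$ on the set of nested triples $\nu\leq\mu_1\leq\mu_2$ such that $\nu'$ arises from $\nu$ by permuting $k_1,\ldots,k_n$, and
\[
	\cont_{\nu'}(\mu_1')=\rise(\mu_2),\qquad \rise(\mu_2')=\cont_\nu(\mu_1).
\]
\end{restatable}

We call $(\mu_1,\mu_2)$ a \emph{$\nu$-pair} if $\nu\leq\mu_1\leq\mu_2$. The path $\nu$ is \emph{straight} if, after deleting its initial north-steps, any two successive north-steps are separated by the same number of east-steps. The main example is the boundary $(NE^m)^n$ of the $m$-Dyck paths. A path is \emph{steep} (resp.\ \emph{bounce}) if the multiset in its rise type (resp.\ contact type) consists of ones.

\begin{restatable}[The General Steep-Bounce Theorem]{maintheorem}{steepbounce}\label{thm:steep_bounce}
For every straight path $\nu$, the map $\Phi$ induces an involution on the set of all $\nu$-pairs that exchanges $\rise(\mu_2)$ and $\cont_\nu(\mu_1)$. For every $r$, it restricts to a bijection from
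\begin{itemize}
	\item the $\nu$-pairs in which $\mu_2$ is steep and begins with exactly $r$ north-steps, to
	\item the $\nu$-pairs in which $\mu_1$ is bounce and shares exactly $r$ north-steps with $\nu$.
\end{itemize}
\end{restatable}

For Dyck paths, our bounce paths are the usual ones, and our steep paths are the reversals $\overline{\mu}$ of the steep paths $\mu$ of~\cite{CFM}. The original Steep-Bounce Theorem is thus the case in which $\nu=(NE)^n$ and the multiset in $\rise(\mu_2)$ consists of ones. We recover the bijection $\Gamma$ itself, too. For every $\mu\geq\nu$, we define a steep path $\mu_\steep$ above $\mu$ and a bounce path $\mu_\bounce$ below $\mu$, and prove the following.

\begin{restatable}{maintheorem}{zetathm}\label{thm:zeta}
For $\nu=E^p(NE^m)^n$, the map $\Phi$ restricts to a bijection from the pairs $(\mu,\mu_\steep)$ to the pairs $(\mu'_\bounce,\mu')$. It thereby defines a bijection $\zeta_\nu\colon\mu\mapsto\mu'$ on the paths weakly above $\nu$.

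For $\nu=(NE)^n$, we have $\Gamma(\mu_1,\mu_2)=\Phi(\overline{\mu}_1,\overline{\mu}_2)$ on the domain of $\Gamma$, and $\zeta(\mu)=\zeta_\nu(\overline{\mu})$.
\end{restatable}

One would like to have Theorem~\ref{thm:steep_bounce} for every rational slope. This turns out to be false, and straightness is exactly the right hypothesis. Let $\nu_{a,b}$ be the lowest path from $(0,0)$ to $(b,a)$ that stays weakly above the segment joining these points.

\begin{restatable}{maintheorem}{sharpness}\label{thm:sharp}
For every path $\nu$, the following are equivalent:
\begin{enumerate}[\rm(i)]
	\item $\nu$ is straight;
	\item some bijection on the set of $\nu$-pairs exchanges $\rise(\mu_2)$ and $\cont_\nu(\mu_1)$.
\end{enumerate}
If $\nu=\nu_{a,b}$, then they are also equivalent to:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
	\item $\rise(\mu_2)$ and $\cont_\nu(\mu_1)$ have the same distribution on the set of $\nu$-pairs.
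\end{enumerate}
For $b\geq a$, the path $\nu_{a,b}$ is straight if and only if $b\equiv0,\pm1\pmod a$.
\end{restatable}

Two earlier symmetries are close to Theorem~\ref{thm:steep_bounce}. Elizalde and Rubey~\cite{ER} proved, for every boundary and any number of nested paths, a symmetry that exchanges the first components of our two types. It does not keep track of the multisets, on which the steep and bounce conditions depend. Pons~\cite{Pons} proved a conjecture of Pr\'eville-Ratelle by exchanging rises and contacts on the intervals of the $m$-Tamari lattice, which form a subfamily of the nested pairs. Our terminology follows hers.

The map $\Phi$ reflects certain planar diagrams, which we call \emph{scaffolds}. They are a form of the well-studied rectangulations and separating decompositions, whose encodings by triples of paths are known~\cite{FFNO,FPS}. Our encoding is a variant of that of Fusy, Poulalhon and Schaeffer~\cite{FPS}, which extends the encoding of Schnyder woods due to Bonichon~\cite{Bonichon} and Bernardi and Bonichon~\cite{BB}. We give a direct proof in the form that we need. What is new here is the use of the reflection, its identification with $\Gamma$ and $\zeta$, and the classification in Theorem~\ref{thm:sharp}.

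The article has three parts. Part~\ref{part:scaffolds} constructs $\Phi$ and proves Theorem~\ref{thm:involution}. Part~\ref{part:steep_bounce} treats straight boundaries and proves Theorems~\ref{thm:steep_bounce} and~\ref{thm:zeta}. Part~\ref{part:sharp} treats the remaining boundaries and proves Theorem~\ref{thm:sharp}.

\part{Nested Paths and Scaffolds}\label{part:scaffolds}

In this part, we encode nested triples of paths by diagrams in which rises and contacts play symmetric roles.

\section{The Objects}

\subsection{Rises and Contacts}
A \tdef{path} is a word in the steps $N\defs(0,1)$ and $E\defs(1,0)$, drawn from $(0,0)$ to a point $(M,n)$. Its \tdef{reversal} $\overline{\mu}$ is obtained by reading $\mu$ backwards and swapping $N$ and $E$. We write $\mu_1\leq\mu_2$ if both paths have the same endpoint and $\mu_1$ lies weakly below $\mu_2$. In this case, an index $e\in[M]\defs\{1,\ldots,M\}$ is \tdef{shared} if the $e$-th east-steps of $\mu_1$ and $\mu_2$ coincide. A \tdef{nested triple} is a triple $(\nu,\mu_1,\mu_2)$ with $\nu\leq\mu_1\leq\mu_2$, and $\nu$ is its \tdef{boundary}.

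Fix $\nu=E^{k_0}NE^{k_1}\cdots NE^{k_n}$, where $k_i\geq0$. As in~\cite{PRV}, the horizontal distance from a point to $\nu$ is
\[
	\horiz(x,y)\defs k_0+k_1+\cdots+k_y-x.
\]
Along a path $\mu$ with the same endpoint as $\nu$, this quantity starts at $k_0$, grows by $k_i$ at the $i$-th north-step, drops by $1$ at each east-step, and ends at $0$. It stays nonnegative if and only if $\mu\geq\nu$.

Let $\mu\geq\nu$, and consider a north-step of $\mu$ that starts at distance $t$. If $t=0$, then it is a step of $\nu$, and we call it a \tdef{return}. Otherwise, its \tdef{anchor} is the first subsequent east-step that ends at distance $t-1$. Two north-steps have the same anchor if and only if they start at the same distance $t>0$, and the distance does not drop below $t$ between them.

\begin{definition}
For $0\leq e\leq M$, let $c_e(\mu)$ be the number of north-steps of $\mu$ with $x$-coordinate $e$. Let $d_0(\mu)$ be the number of returns of $\mu$, and for $e\in[M]$ let $d_e(\mu)$ be the number of north-steps anchored at the $e$-th east-step. The \tdef{rise type} and the \tdef{contact type} of $\mu$ are
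\[
	\rise(\mu)\defs\bigl(c_0;\{c_e\mid e\in[M],\,c_e>0\}\bigr),\qquad
	\cont_\nu(\mu)\defs\bigl(d_0;\{d_e\mid e\in[M],\,d_e>0\}\bigr),
\]
where braces denote multisets. The path $\mu$ is \tdef{steep} if $c_e\leq1$ for all $e\in[M]$, and \tdef{bounce} if $d_e\leq1$ for all $e\in[M]$.
\end{definition}

Thus $\mu$ is steep if and only if $\overline{\mu}$ has no factor $EE$ before its last north-step. For $\nu=(NE)^n$, a path has two north-steps with the same anchor if and only if it has a valley above the diagonal. In this case, the bounce paths with $r$ returns are the paths $N^{\alpha_1}E^{\alpha_1}\cdots N^{\alpha_r}E^{\alpha_r}$ with all $\alpha_i>0$.

\subsection{Scaffolds}
We work with lists that begin with a symbol $L$ and end with a symbol $R$. The other entries are distinct symbols, called \tdef{posts}.

\begin{definition}
A \tdef{beam} $h$ on a list consists of two entries $\lend(h)$ and $\rend(h)$, the first strictly before the second, and a sequence of $k(h)\geq0$ posts that have not been used before. \tdef{Placing} the beam replaces the entries strictly between its two ends by its new posts. The replaced posts are \tdef{covered}.

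A \tdef{scaffold} consists of an initial list and a sequence of beams $h_1,\ldots,h_n$ placed one after the other. We identify scaffolds that differ by a renaming of the posts.
\end{definition}

We draw posts as vertical segments and beams as horizontal segments, from bottom to top, between two walls $L$ and $R$. See Figure~\ref{fig:scaffold}.

Let $g$ be a beam and $h$ the next one. All four ends of $g$ and $h$ occur in the list obtained after placing $g$, and we compare them by their positions in this list. We say that $h$ \tdef{lies left of} $g$ if $\rend(h)\leq\lend(g)$, and that $h$ \tdef{lies right of} $g$ if $\lend(h)\geq\rend(g)$. In both cases, $h$ involves only a part of the list that $g$ did not change. We may then \tdef{exchange} the two beams, that is, place $h$ before $g$ with the same ends and the same new posts. The list obtained after placing both is unchanged, and a second exchange undoes the first.

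Two scaffolds are \tdef{equivalent} if they are related by a sequence of exchanges. A scaffold is \tdef{normal} if no beam lies left of its predecessor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
	\draw (0,0) rectangle (9,5);
	\node at (-.5,2.5){$L$}; \node at (9.5,2.5){$R$};
	\foreach \y/\xa/\xb in {1/0/9,2/0/3,3/3/9,4/3/8}{\draw[ultra thick] (\xa,\y)--(\xb,\y);}
	\foreach \x/\ya/\yb in {1/2/5,2/2/5,3/1/5,4/1/3,5/3/4,6/4/5,7/4/5,8/3/5}{
		\draw (\x,\ya)--(\x,\yb); \node at (\x+.3,\ya+.45){\scriptsize$\x$};}
	\begin{scope}[xshift=12cm]
	\draw (0,0) rectangle (9,5);
	\node at (-.5,2.5){$L$}; \node at (9.5,2.5){$R$};
	\foreach \y/\xa/\xb in {1/0/9,2/0/6,3/2/6,4/6/9}{\draw[ultra thick] (\xa,\y)--(\xb,\y);}
	\foreach \x/\ya/\yb/\lab in {1/1/2/4,2/2/5/8,3/2/3/5,4/3/5/7,5/3/5/6,6/1/5/3,7/4/5/2,8/4/5/1}{
		\draw (\x,\ya)--(\x,\yb); \node at (\x+.3,\ya+.45){\scriptsize$\lab$};}
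	\end{scope}
\end{tikzpicture}
\caption{A normal scaffold, and the normal scaffold equivalent to its mirror image.}
\label{fig:scaffold}
\end{figure}

\section{The Bijections}

\subsection{Scaffolds and Normal Scaffolds}
The following lemma is a simple instance of the normal forms known for planar string diagrams; compare~\cite{DV}.

\begin{lemma}\label{lem:normal}
Every scaffold is equivalent to exactly one normal scaffold.
\end{lemma}
\begin{proof}
Call an exchange of $g$ and its successor $h$ a \emph{reduction} if $h$ lies left of $g$. Every exchange is a reduction or the inverse of one. By Newman's Lemma~\cite{Newman}, it suffices to show that there is no infinite sequence of reductions, and that any two reductions of the same scaffold can be continued to a common scaffold.

Let $\rho_i$ be the number of entries after $\rend(h_i)$ when $h_i$ is placed. A reduction of $h_i,h_{i+1}$ preserves $\rho_1,\ldots,\rho_{i-1}$. It increases $\rho_i$, because $\rend(h_{i+1})\leq\lend(h_i)<\rend(h_i)$. Hence $(\rho_1,\ldots,\rho_n)$ increases lexicographically. Its entries are bounded by the number of posts, which proves the first claim.

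Two reductions at disjoint pairs of positions commute. Otherwise, they involve three successive beams $f,g,h$ with $\rend(h)\leq\lend(g)$ and $\rend(g)\leq\lend(f)$. These beams act on three intervals with disjoint interiors in the list preceding $f$. They can therefore be placed in any order, and both reductions can be continued to the order $h,g,f$.
\end{proof}

\subsection{Normal Scaffolds and Nested Triples}
We now read three paths from a normal scaffold.

\begin{construction}\label{constr:encode}
Let $S$ be a normal scaffold with $k_0$ initial posts, beams $h_1,\ldots,h_n$, and $M$ posts in total. We set $\nu=E^{k_0}NE^{k(h_1)}\cdots NE^{k(h_n)}$.

Put a cursor directly after $L$ in the initial list. For $i=1,\ldots,n$, do the following.
\begin{enumerate}[(i)]
	\item Move the cursor to the right until it is directly before $\rend(h_i)$, and write $E$ for each post passed.
	\item Place $h_i$, write $N$, and put the cursor directly after $\lend(h_i)$.
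\end{enumerate}
Finally, move the cursor up to $R$, again writing $E$ for each post passed. Let $\mu_1$ be the word written.

Normality says precisely that step (i) is always possible. At any time, the posts after the cursor are exactly those that have been created but not yet passed. Hence every post is passed exactly once. We number the posts $1,\ldots,M$ in this order, and give $L$ the number $0$. If $\gamma_e$ beams have left end $e$, then we set $\mu_2=N^{\gamma_0}EN^{\gamma_1}\cdots EN^{\gamma_M}$. We return $\Xi(S)\defs(\nu,\mu_1,\mu_2)$.
\end{construction}

\begin{theorem}\label{thm:encode}
The map $\Xi$ is a bijection from normal scaffolds to nested triples. If $\Xi(S)=(\nu,\mu_1,\mu_2)$ and $e\in[M]$, then the following hold.
\begin{enumerate}[\rm(a)]
	\item Exactly $d_0(\mu_1)$ beams have right end $R$, and exactly $d_e(\mu_1)$ have right end $e$.
	\item Exactly $c_0(\mu_2)$ beams have left end $L$, and exactly $c_e(\mu_2)$ have left end $e$.
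	\item The post $e$ is never covered if and only if the index $e$ is shared by $\mu_1$ and $\mu_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The posts after the cursor form a stack. It initially holds $k_0$ posts, the $i$-th north-step pushes $k(h_i)$ posts, and each east-step pops one. Its size is therefore the value of $\horiz$ at the current point of $\mu_1$, so that $\mu_1\geq\nu$. When a beam is placed, its right end is $R$ if the stack is empty, and the top of the stack otherwise. If the stack has size $t>0$, then its top is popped when the size first drops to $t-1$, that is, at the anchor. This proves (a), and (b) holds by construction.

Let $p_e$ and $q_e$ be the heights of the $e$-th east-steps of $\mu_1$ and $\mu_2$, and set $p_{M+1}=q_{M+1}=n$. Then $p_e$ counts the beams placed before the post $e$ is passed, and $q_e=\gamma_0+\cdots+\gamma_{e-1}$ counts the beams whose left end has a number smaller than $e$. Each beam of the first kind is of the second kind. Thus $q_e\geq p_e$, that is, $\mu_2\geq\mu_1$. The entries before the cursor are always in increasing order, and a beam covers exactly those among them that exceed its left end. Hence $e$ is covered if and only if some beam placed after passing $e$ has a smaller left end, which means $q_e>p_e$. This proves (c).

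Now let $(\nu,\mu_1,\mu_2)$ be a nested triple. The paths $\nu$ and $\mu_1$ prescribe the numbers of new posts and all moves of the cursor, hence all right ends. It remains to choose the left end of each beam among the entries before the cursor, and any such choice yields a normal scaffold. We must show that exactly one choice uses each $e\in\{0,\ldots,M\}$ precisely $c_e(\mu_2)$ times.

Call $e$ \emph{open} at a given time if it is $0$ or has been passed, and if it has been chosen fewer than $c_e(\mu_2)$ times. Each beam must choose an open entry, and must not cover one. It must therefore choose the largest open entry, which proves uniqueness. Conversely, this rule never covers an open entry, so all open entries remain in the list. If the $i$-th north-step of $\mu_1$ has $x$-coordinate $x$, then
\[
	c_0(\mu_2)+\cdots+c_x(\mu_2)=q_{x+1}\geq p_{x+1}\geq i,
\]
so an open entry exists when the $i$-th beam is placed. Since $\sum_e c_e(\mu_2)=n$, no entry is open at the end.
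\end{proof}

\subsection{The Reflection}
The \tdef{mirror image} of a scaffold is obtained by reversing all lists, swapping the names $L$ and $R$, and swapping the two ends of every beam. The order of the beams is kept.

\begin{construction}\label{constr:phi}
Given a nested triple $(\nu,\mu_1,\mu_2)$, let $S'$ be the normal scaffold equivalent to the mirror image of $\Xi^{-1}(\nu,\mu_1,\mu_2)$. We return $\Phi(\nu,\mu_1,\mu_2)\defs\Xi(S')$.
\end{construction}

\begin{example}
The scaffold on the left of Figure~\ref{fig:scaffold} has the lists
\[
	LR,\quad L34R,\quad L1234R,\quad L12358R,\quad L123678R,
\]
and its beams have the ends $(L,R)$, $(L,3)$, $(3,R)$, $(3,8)$. It encodes $\nu=(NE^2)^4$ with
\[
	\mu_1=N^2E^4NENE^3,\qquad \mu_2=N^2E^3N^2E^5.
\]
Its mirror image becomes normal once the second beam is moved to the end. The result, shown on the right, encodes the same boundary with
\[
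	\mu_1'=NENE^2NE^3NE^2,\qquad \mu_2'=N^2E^2NE^4NE^2.
\]
We have $\cont_\nu(\mu_1)=\rise(\mu_2')=(2;\{1,1\})$ and $\rise(\mu_2)=\cont_\nu(\mu_1')=(2;\{2\})$.
\end{example}

\begin{proposition}\label{prop:refined}
Let $\Phi(\nu,\mu_1,\mu_2)=(\nu',\mu_1',\mu_2')$. There is a permutation $\pi$ of $\{0,\ldots,M\}$ with $\pi(0)=0$ such that
\[
	d_{\pi(e)}(\mu_1')=c_e(\mu_2)\qquad\text{and}\qquad c_{\pi(e)}(\mu_2')=d_e(\mu_1)
\]
for all $e$. Moreover, $e\in[M]$ is shared by $\mu_1,\mu_2$ if and only if $\pi(e)$ is shared by $\mu_1',\mu_2'$.
\end{proposition}
\begin{proof}
The two normal scaffolds have the same posts. Let $\pi$ send the number of a post in the first to its number in the second. Exchanges preserve the ends of each beam, and mirroring swaps them. Both operations preserve the set of covered posts. The claims now follow from Theorem~\ref{thm:encode}.
\end{proof}

This gives our first main result.

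\involution*
\begin{proof}
Mirroring is an involution that turns exchanges into exchanges, so it acts on equivalence classes of scaffolds. By Lemma~\ref{lem:normal} and Theorem~\ref{thm:encode}, these classes correspond bijectively to nested triples, and the action corresponds to $\Phi$. Mirroring and exchanges preserve the number of initial posts and the number $k(h)$ of every beam, which gives the claim on $\nu'$. The claims on the types follow from Proposition~\ref{prop:refined}.
\end{proof}

\part{The Zeta Map above Straight Boundaries}\label{part:steep_bounce}

If $\nu=E^p(NE^m)^n$, then permuting $k_1,\ldots,k_n$ has no effect. In this case we regard $\Phi$ as a map on $\nu$-pairs.

\section{The General Steep-Bounce Theorem}

\steepbounce*
\begin{proof}
We use two simplifications. If $\nu$ begins with $N$, then so does every $\mu\geq\nu$. Deleting this step from all paths lowers $c_0$ and $d_0$ by one and preserves both multisets. If $\nu$ ends with $E$, then so does every $\mu\geq\nu$. Deleting this step from all paths preserves both types, since these are determined by the $x$-coordinates of the north-steps of $\mu$ and $\nu$.

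By deleting the initial north-steps and adjusting the number of final east-steps, we may thus assume that $\nu=E^p(NE^m)^n$. The first claim is then a special case of Theorem~\ref{thm:involution}. The second is its restriction to the type $(r;\{1,\ldots,1\})$.
\end{proof}

For $m=1$, the next statement is the enumeration of bounce pairs by lattice walks that motivated the Steep-Bounce Conjecture~\cite{BCP,CFM}.

\begin{corollary}
Let $m\geq1$. The nested pairs of $m$-Dyck paths with $n$ north-steps whose bottom path is bounce with $r$ returns are in bijection with the walks in $\mathbb{N}^2$ from $(0,0)$ to $(r,0)$ that consist of $(m+1)n$ steps from $\{(0,1),(-1,1),(1,-m)\}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:steep_bounce}, we may consider instead the pairs in which $\mu_2$ is steep and $c_0(\mu_2)=r$. Start at $(r,0)$ and read $\mu_1$. Replace each north-step by $(-1,m)$, and the $e$-th east-step by $(c_e(\mu_2),-1)$. At the point $(x,y)$ of $\mu_1$, the walk is at
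\[
	\bigl(c_0(\mu_2)+\cdots+c_x(\mu_2)-y,\;\horiz(x,y)\bigr).
\]
It thus ends at $(0,0)$, and staying in $\mathbb{N}^2$ is equivalent to $\nu\leq\mu_1\leq\mu_2$. Both paths can be read off from the walk. Running the walk backwards proves the claim.
\end{proof}

\section{Left-Aligned Colorable Trees as Scaffolds}

We first recall $\Gamma$. Let $T$ be a plane rooted tree with $n$ non-root nodes, and let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a composition of $n$ with partial sums $s_k=\alpha_1+\cdots+\alpha_k$. An uncolored non-root node is \tdef{active} if its parent is colored or is the root. In step $k=1,\ldots,r$, the first $\alpha_k$ active nodes in left-to-right prefix order receive color $k$ simultaneously. If there are always enough active nodes, then $(T,\alpha)$ is a \tdef{LAC tree}.

By \cite[Part~1, Section~2.5, and Part~3, Sections~1 and~2]{CFM}, the following two maps are bijections from the LAC trees onto the domain and the image of $\Gamma$, respectively, and $\Gamma=\Xi_\bounce\circ\Xi_\steep^{-1}$.
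\begin{itemize}
	\item We have $\Xi_\steep(T,\alpha)=(\mu_1,\mu_2)$, where $\mu_1$ is the Dyck path of the right-to-left depth-first traversal of $T$. To obtain $\mu_2$, list the non-root nodes in the order of their first visits in this traversal. Write $N$ for the first node of each color and $EN$ for every other node, and append $E^r$.
	\item We have $\Xi_\bounce(T,\alpha)=(N^{\alpha_1}E^{\alpha_1}\cdots N^{\alpha_r}E^{\alpha_r},\mu')$. Here $c_0(\mu')$ is the number of children of the root, and $c_{s_k-i+1}(\mu')$ is the number of children of the $i$-th node of color $k$ from the left.
\end{itemize}

\begin{construction}\label{constr:lac}
Given a LAC tree $(T,\alpha)$, we start from the list $LR$ and identify $R$ with the root. We treat the non-root nodes by increasing color, and from left to right within each color. For a node $v$, we place a beam with the single new post $v$. Its right end is the parent of $v$. Its left end is the previous node of the same color, or $L$ if there is none. We return the resulting scaffold $S(T,\alpha)$.
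\end{construction}

\begin{lemma}
All beams in Construction~\ref{constr:lac} can be placed.
\end{lemma}
\begin{proof}
Let $\prec$ be the left-to-right postfix order of $T$, with $L$ added as its least element. Among the nodes that are active in a given step, none is an ancestor of another, so $\prec$ agrees on them with the prefix order. We show by induction that the current list is increasing for $\prec$, and contains every treated node that has an untreated child.

Let $v$ be the next node, with color $k$, parent $p$ and prescribed left end $u$. The entry $u$ is $L$ or the post created last, and $p$ is in the list by induction. Since $u\prec v\prec p$, the beam can be placed, and the list remains increasing.

Suppose that this beam covers a post $w$ with an untreated child $w'$. Then $u\prec w\prec p$, and $w'\neq v$. The treated nodes of color $k$ are weakly before $u$, so $w$ has a color smaller than $k$. Thus $w'$ is active in step $k$. As it was not treated before $v$, we obtain $v\prec w'\prec w\prec p$. A node strictly between $v$ and its parent in postfix order belongs to the subtree of a sibling $v'$ to the right of $v$. The color of $v'$ is at most that of $w$, hence smaller than $k$. This is impossible, because $v$ becomes active together with $v'$ and precedes it.
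\end{proof}

\begin{proposition}\label{prop:gamma}
If $\Xi_\steep(T,\alpha)=(\mu_1,\mu_2)$, then $\Phi(\overline{\mu}_1,\overline{\mu}_2)=\Xi_\bounce(T,\alpha)$.
\end{proposition}
\begin{proof}
Consider any normal scaffold with boundary $(NE)^n$. Its posts form a plane tree with root $R$: the parent of a post is the right end of its beam, and siblings are ordered by time of creation. In Construction~\ref{constr:encode}, a north-step pushes a post directly onto its parent, and an east-step pops a post. The middle path is therefore the Dyck path of the left-to-right traversal of this tree, and the posts are numbered in postfix order.

We apply this first to the normal scaffold equivalent to $S=S(T,\alpha)$. In $S$, the children of each node are created from left to right. This remains true after exchanges, since two beams with the same right end cannot be exchanged. The tree is thus $T$, and the middle path is $\overline{\mu}_1$. Exactly $r$ beams have left end $L$. The rightmost node of each color is the left end of no beam, and every other non-root node is the left end of one beam. Hence the top path is $N^r$, followed in postfix order by $E$ for the rightmost node of each color and by $EN$ for every other node. This word is $\overline{\mu}_2$.

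In $S$, no beam lies right of its predecessor $g$, because its left end is $L$ or the new post of $g$. The mirror image of $S$ is therefore normal, and encodes $\Phi(\overline{\mu}_1,\overline{\mu}_2)$. Its tree consists of $r$ chains of lengths $\alpha_1,\ldots,\alpha_r$ attached to the root. Its middle path is thus $N^{\alpha_1}E^{\alpha_1}\cdots N^{\alpha_r}E^{\alpha_r}$, and the $i$-th node of color $k$ receives the number $s_k-i+1$. In the mirror image, the beams with a given left end correspond to the children of that node in $T$. So the top path is $\mu'$.
\end{proof}

\begin{remark}
For $\nu=(NE^m)^n$, the scaffolds with a steep top path thus serve as Fu{\ss}-Catalan LAC trees. If we attach each beam to the beam that created its left end, then the beams fall into $c_0(\mu_2)$ classes, which play the role of the colors. Each class is an $m$-ary tree instead of a chain.
\end{remark}

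\section{A Zeta Map for $m$-Dyck Paths}

Let $\mu\geq\nu$. We associate two paths with $\mu$, and characterize them in terms that are controlled by Proposition~\ref{prop:refined}.

\begin{construction}
Let $p_e$ be the height of the $e$-th east-step of $\mu$. Set $q_{M+1}=n$, and $q_e=\max(p_e,q_{e+1}-1)$ for $e=M,\ldots,1$. The path $\mu_\steep$ has its $e$-th east-step at height $q_e$. It is the lowest steep path weakly above $\mu$.
\end{construction}

A point on a path is \tdef{used} if it is at distance $t>0$ from $\nu$, some earlier north-step starts at distance $t$, and the distance has not dropped below $t$ since then.

\begin{construction}\label{constr:bounce}
We build $\mu_\bounce$ step by step from $(0,0)$ to $(M,n)$. We go east if the current point is used, or if an east-step of $\mu$ starts there. Otherwise we go north.
\end{construction}

This path goes east only at positive distance from $\nu$, and it goes north only where $\mu$ does not block it. Hence $\nu\leq\mu_\bounce\leq\mu$.

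\begin{lemma}\label{lem:tight}
Let $(\mu_1,\mu_2)$ be a $\nu$-pair.
\begin{enumerate}[\rm(a)]
	\item We have $\mu_2=(\mu_1)_\steep$ if and only if $\mu_2$ is steep and every $e\in[M]$ with $c_e(\mu_2)=0$ is shared.
	\item We have $\mu_1=(\mu_2)_\bounce$ if and only if $\mu_1$ is bounce and every $e\in[M]$ with $d_e(\mu_1)=0$ is shared.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p_e\leq q_e$ be the heights of the $e$-th east-steps of $\mu_1$ and $\mu_2$, with $q_{M+1}=n$. Then $c_e(\mu_2)=q_{e+1}-q_e$. If $p_e=q_{e+1}$, then $q_e=p_e$, and the condition at $e$ holds. If $p_e<q_{e+1}$, then the condition at $e$ holds exactly when $q_e=q_{e+1}-1$. In both cases it is equivalent to $q_e=\max(p_e,q_{e+1}-1)$.

(b) The path $\mu_1$ is bounce if and only if it goes east at every used point. We have $d_e(\mu_1)=0$ if and only if its $e$-th east-step starts at an unused point. So the condition says that $\mu_1$ goes east at used points, and that at other points it goes east only along $\mu_2$. Since $\mu_1\leq\mu_2$, it must go east wherever an east-step of $\mu_2$ starts. This is the rule of Construction~\ref{constr:bounce}.
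\end{proof}

\zetathm*
\begin{proof}
By Proposition~\ref{prop:refined}, a pair satisfies the condition in Lemma~\ref{lem:tight}(a) if and only if its image under $\Phi$ satisfies the condition in Lemma~\ref{lem:tight}(b). This proves the first part.

The identity $\Gamma(\mu_1,\mu_2)=\Phi(\overline{\mu}_1,\overline{\mu}_2)$ is Proposition~\ref{prop:gamma}. For a Dyck path $\mu$, let $\hat\mu$ be the lowest path weakly above $\mu$ with no factor $EE$ before its last north-step. By \cite[Theorem~IV]{CFM}, the top path of $\Gamma(\mu,\hat\mu)$ is $\zeta(\mu)$. The reversal of $\hat\mu$ is $(\overline{\mu})_\steep$, so this top path is also $\zeta_\nu(\overline{\mu})$.
\end{proof}

\part{Other Boundaries}\label{part:sharp}

In general, $\Phi$ changes the boundary. For one particular rise type we can describe this change completely, and this is enough to detect every boundary that is not straight.

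\section{A Formula for the Asymmetry}

Let $\nu=E^{k_0}NE^{k_1}\cdots NE^{k_n}$ with $k_0\geq1$ and $n\geq3$. Write $A(\tau,\sigma)$ for the number of $\nu$-pairs with $\rise(\mu_2)=\tau$ and $\cont_\nu(\mu_1)=\sigma$. From now on, we fix $\tau=(1;\{n-1\})$.

For $\kappa=(\kappa_1,\ldots,\kappa_{n-1})$, let $Z_\sigma(p,\kappa)$ be the number of paths weakly above $E^pNE^{\kappa_1}\cdots NE^{\kappa_{n-1}}$ whose contact type becomes $\sigma$ when an element $1$ is added to its multiset.

\begin{proposition}\label{prop:defect}
For every type $\sigma$, we have
\[
	A(\tau,\sigma)-A(\sigma,\tau)=\sum_{p=0}^{k_0-1}(k_0-p)\Bigl(Z_\sigma\bigl(p,(k_2,\ldots,k_n)\bigr)-Z_\sigma\bigl(p,(k_1,\ldots,k_{n-1})\bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
Consider a normal scaffold whose top path has rise type $\tau$. One beam $g$ has left end $L$, and all other beams have a common left end $u\neq L$. Once $u$ has served as a left end, it lies before the cursor, and placing $g$ would cover it. Hence $g$ is the first or the last beam. If $g$ is first, then $u$ is an initial post or a new post of $g$. Call the scaffold \emph{exceptional} if $g$ is first and $u$ is an initial post.

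If the scaffold is not exceptional, then the left end of each beam $h_{i+1}$ is $L$, or $\lend(h_i)$, or a new post of $h_i$. So no beam lies right of its predecessor. The mirror image is normal, and $\Phi$ preserves the boundary.

If the scaffold is exceptional, then $\rend(g)\leq u$, because $g$ does not cover $u$. We may therefore exchange $g$ with all other beams in turn. Afterwards $g$ is last, and the mirror image is normal as before. Thus $\Phi$ changes the boundary by moving $k_1$ behind $k_n$.

Now apply $\Phi$ to the pairs counted by $A(\sigma,\tau)$. We obtain exactly the scaffolds of rise type $\tau$ and contact type $\sigma$ that are either non-exceptional with boundary $\nu$, or exceptional with boundary exponents $(k_0,k_n,k_1,\ldots,k_{n-1})$. In the difference $A(\tau,\sigma)-A(\sigma,\tau)$, the non-exceptional scaffolds cancel.

It remains to count the exceptional scaffolds of contact type $\sigma$ with a given boundary. Suppose that the beams other than $g$ create $\kappa_1,\ldots,\kappa_{n-1}$ posts. If $p$ initial posts lie to the right of $u$, then there are $k_0-p$ choices for $\rend(g)$. This post is the right end of no other beam, so it contributes an element $1$ to the contact type. The other beams form an arbitrary scaffold with left wall $u$ and $p$ initial posts, in which all left ends are at the wall. Such scaffolds are normal. By Theorem~\ref{thm:encode}, they correspond to the paths weakly above $E^pNE^{\kappa_1}\cdots NE^{\kappa_{n-1}}$. The count is thus $\sum_p(k_0-p)Z_\sigma(p,\kappa)$, and the formula follows.
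\end{proof}

\section{The Classification}

\sharpness*
\begin{proof}
Theorem~\ref{thm:steep_bounce} shows that (i) implies (ii), which in turn implies (iii). For the converses, we delete the initial north-steps of $\nu$ as in the proof of Theorem~\ref{thm:steep_bounce}. If at most two north-steps remain, then $\nu$ is straight. So we assume $k_0\geq1$ and $n\geq3$, and must prove that $k_{z+1}=k_1$ for all $z\in[n-2]$.

\medskip

Assume (ii), and let $\sigma=(z;\{n-1-z,1\})$. A path weakly above $E^pNE^{\kappa_1}\cdots NE^{\kappa_{n-1}}$ is determined by the distances $t_1,\ldots,t_{n-1}$ at which its north-steps start. These are subject only to $0\leq t_{i+1}\leq t_i+\kappa_i$, where $t_0=0$ and $\kappa_0=p$. The contact type is $(z;\{n-1-z\})$ if and only if the $t_j$ take a common positive value on $n-1-z$ consecutive indices and vanish elsewhere. If the first of these indices is $i+1$, where $0\leq i\leq z$, then there are $\kappa_i$ possible values. Hence $Z_\sigma(p,\kappa)=p+\kappa_1+\cdots+\kappa_z$, and Proposition~\ref{prop:defect} gives
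\[
	0=A(\tau,\sigma)-A(\sigma,\tau)=\binom{k_0+1}{2}(k_{z+1}-k_1).
\]
This proves (i).

\medskip

Now let $\nu$ come from $\nu_{a,b}$, and assume (iii). Set $Z(p,\kappa)=\sum_\sigma Z_\sigma(p,\kappa)$. This is the number of integer sequences $0\leq x_0\leq x_1\leq\cdots\leq x_{n-2}$ with $x_z\leq p+\kappa_1+\cdots+\kappa_z$ for all $z$. Summing Proposition~\ref{prop:defect} over $\sigma$ yields
\begin{equation}\label{eq:marginal}
	\sum_{p=0}^{k_0-1}(k_0-p)\Bigl(Z\bigl(p,(k_2,\ldots,k_n)\bigr)-Z\bigl(p,(k_1,\ldots,k_{n-1})\bigr)\Bigr)=0.
\end{equation}
The north-steps of $\nu$ have the $x$-coordinates $\lfloor ib/a\rfloor$ for consecutive integers $i$. So there are $\varphi,\varphi'\in[0,1)$ such that, for all $z\in[n-2]$,
\[
	k_1+\cdots+k_z=\lfloor zb/a+\varphi\rfloor,\qquad k_2+\cdots+k_{z+1}=\lfloor zb/a+\varphi'\rfloor.
\]
One of these two sequences is therefore termwise at least as large as the other. If they were different, then all terms of~\eqref{eq:marginal} would be nonzero and of the same sign. Hence they agree, which means that $k_{z+1}=k_1$ for all $z\in[n-2]$.

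\medskip

Finally, let $b=ma+s$ with $m\geq1$ and $0\leq s<a$. Then $\nu_{a,b}$ has a single initial north-step. For $s=0$ it is straight. For $s>0$, each of the $a-2$ gaps between its other north-steps has length $m$ or $m+1$, and their total length is
\[
	\lfloor(a-1)b/a\rfloor-\lfloor b/a\rfloor=(a-2)m+s-1.
\]
They are all equal if and only if $s=1$ or $s=a-1$.
\end{proof}

The next example shows that the steep-bounce statement itself can fail for a rational boundary, and that changing the definitions of steep and bounce paths does not help.

\begin{example}
There are seven paths weakly above $\nu_{5,3}=N^2EN^2ENE$. We denote them by the $x$-coordinates of their last three north-steps:
\[
	000,\quad 001,\quad 002,\quad 011,\quad 012,\quad 111,\quad 112.
\]
The paths that begin with exactly three north-steps are $011$ and $012$. They have four and two paths weakly below them, respectively, and only $012$ is steep. The paths with exactly three returns are $002$ and $011$, and each has three paths weakly above it. For $r=3$, a family of top paths and a family of bottom paths thus give equally many pairs only if both are empty or both contain all candidates.
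\end{example}

\section*{Discussion}

We close with two limitations of our results, and the questions that they raise.

\medskip
\noindent
{\bf Loehr's zeta map.}
The bijection $\zeta_\nu$ of Theorem~\ref{thm:zeta} is in general not the zeta map on $m$-Dyck paths due to Loehr~\cite{Loehr}. For $m=2$ and $n=3$, it sends the path $NENE^3NE^2$ of area $1$ to the path $N^2E^3NE^3$ of area $3$. Loehr's map sends the two paths of area $1$ to paths of areas $4$ and $5$.

In fact, the direct analogue of the Steep-Bounce Theorem for Loehr's bounce paths is false. It would compare the paths below an $m$-Dyck path with weakly increasing area vector $(t_1,\ldots,t_n)$ to the paths above the corresponding bounce path, whose $i$-th north-step has $x$-coordinate $\sum_{j<i}\min(m,t_i-t_j)$. For $m=2$, $n=4$ and $t_4=2$, the six such vectors give
\[
	3+6+9+12+18+27=75\qquad\text{and}\qquad 7+15+15+13+16+10=76
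\]
pairs, respectively. We do not know whether Loehr's map has some other natural extension to nested pairs.

\medskip
\noindent
{\bf Longer chains.}
Unlike the symmetry of~\cite{ER}, Theorem~\ref{thm:steep_bounce} does not extend to three nested Dyck paths. For $n=4$ and $r=2$, there are $3+9+27=39$ chains $\mu_1\leq\mu_2\leq\mu_3$ with $\mu_3$ steep, and $10+20+10=40$ chains with $\mu_1$ bounce. Is there a refinement of the Elizalde--Rubey symmetry for longer chains that reduces to Theorem~\ref{thm:steep_bounce} for two paths?

\begin{thebibliography}{99}

\bibitem{BCP}
N.~Bergeron, C.~Ceballos, and V.~Pilaud, \emph{Hopf dreams and diagonal harmonics}, J. London Math. Soc. \textbf{105} (2022), 1546--1600.

\bibitem{BB}
O.~Bernardi and N.~Bonichon, \emph{Intervals in Catalan lattices and realizers of triangulations}, J. Combin. Theory Ser. A \textbf{116} (2009), 55--75.

\bibitem{Bonichon}
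N.~Bonichon, \emph{A bijection between realizers of maximal plane graphs and pairs of non-crossing Dyck paths}, Discrete Math. \textbf{298} (2005), 104--114.

\bibitem{CFM}
C.~Ceballos, W.~Fang, and H.~M\"uhle, \emph{The Steep-Bounce zeta map in Parabolic Cataland}, J. Combin. Theory Ser. A \textbf{172} (2020), 105210; arXiv:1903.08515.

\bibitem{DV}
A.~Delpeuch and J.~Vicary, \emph{Normalization for planar string diagrams and a quadratic equivalence algorithm}, Log. Methods Comput. Sci. \textbf{18} (2022).

\bibitem{ER}
S.~Elizalde and M.~Rubey, \emph{Symmetries of statistics on lattice paths between two boundaries}, Adv. Math. \textbf{287} (2016), 347--388.

\bibitem{FFNO}
S.~Felsner, \'E.~Fusy, M.~Noy, and D.~Orden, \emph{Bijections for Baxter families and related objects}, J. Combin. Theory Ser. A \textbf{118} (2011), 993--1020.

\bibitem{FPS}
\'E.~Fusy, D.~Poulalhon, and G.~Schaeffer, \emph{Bijective counting of plane bipolar orientations and Schnyder woods}, European J. Combin. \textbf{30} (2009), 1646--1658.

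\bibitem{Loehr}
N.~A.~Loehr, \emph{Conjectured statistics for the higher $q,t$-Catalan sequences}, Electron. J. Combin. \textbf{12} (2005), R9.

\bibitem{Newman}
M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

\bibitem{Pons}
V.~Pons, \emph{The Rise-Contact involution on Tamari intervals}, Electron. J. Combin. \textbf{26} (2019), P2.32.

\bibitem{PRV}
L.-F.~Pr\'eville-Ratelle and X.~Viennot, \emph{The enumeration of generalized Tamari intervals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5219--5239.

\end{thebibliography}

\end{document}
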